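# Logarithmic entanglement in a partially disordered interacting many-body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interacting hardcore bosons on a ring of $L$ sites with a random potential of strength $W$ on alternate sites. Exact diagonalization has suggested that, at large $W$, volume-law eigenstates coexist with area-law states. We construct the eigenstates in the limit $W\to\infty$, for arbitrary size and interaction strength, and prove that no volume law exists in this limit. On disorder average, the largest half-chain entropy in the entire spectrum lies between two constant multiples of $\ln L$. The zero-energy band previously identified as volume-law has this logarithmic scaling. Any nonzero interaction makes the spectral average obey an area law. We also obtain the infinite-time order of two charge-density waves: one is frozen, while the other decays by a finite amount but retains at least one third of its order.

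## I. Introduction

Excited eigenstates of thermalizing systems have volume-law entanglement, whereas localized eigenstates obey an area law [2]. Both kinds can occur in one spectrum, for example in ladders with configuration-dependent localization [3] and in models with inverted quantum scars [4].

Mondal and Heidrich-Meisner [1] proposed a simple setting for such coexistence, an interacting chain in which only alternate sites are disordered. On rings with $L\le20$ and large $W$, they found a band of strongly entangled states whose particles occupy the clean sites. They inferred a volume law, supported by an estimate of $\ln2$ per clean-site particle for $W\gg J$. They also observed that the decay of a charge-density wave (CDW) depends on its initial sublattice. They anticipated an effective hopping model for the clean sites and left its analysis open.

Related results concern noninteracting problems. The diluted chain has an extended state at zero energy [5], and its transport exponents were recently determined for positive potentials [6]. The length scale $|E|^{-2/3}$ that appears below is known from weakly disordered band edges [7] and from spin waves in chains with random-sign couplings [8,9]. Reference [9] also gives numerical evidence for logarithmic ground-state entanglement of those spin waves.

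A diverging localization length was argued heuristically to produce intermediate entanglement scaling [10]. A logarithmic lower bound is proved for a critical Fermi sea of the random dimer model [11]. Eigenfunction correlators yield an area law for all eigenstates of the fully disordered XY chain [12].

Here we solve the limit $W\to\infty$ of the interacting model of Ref. [1] and obtain matching upper and lower entanglement bounds. The eigenstates become Slater determinants, and the interaction determines where the ring breaks into pieces. Each dyadic range of localization lengths contributes an entropy of order one, which gives $\ln L$ in place of the proposed volume law. Throughout, $W\to\infty$ is taken before $L$ becomes large.

Section II derives the effective model. Section III proves the entanglement bounds, Sec. IV treats the CDW states, and Sec. V concludes. The Appendix proves the single-particle estimates.

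## II. Model and method

Let $L=2n$ be a multiple of four. We study $N$ hardcore bosons on a ring,

$$
\hat H=-J\sum_{i=1}^L(\hat b_i^\dagger\hat b_{i+1}+\text{h.c.})+V\sum_{i=1}^L\hat n_i\hat n_{i+1}+W\sum_{j=1}^n\xi_j\hat n_{2j-1}. \tag{1}
$$

Here $J\ne0$ and $V$ are fixed, and the $\xi_j$ are independent and uniform on $[-1,1]$. This is the $m=2$ model of Ref. [1]. We write $\mathbb E$ for the disorder average, and $c,C$ for positive constants that may change from line to line.

The eigenvectors can be chosen analytic in $1/W$ near zero [13]. We call their limits the *limit eigenstates*. Their von Neumann entropies for a subsystem of $L/2$ consecutive sites are denoted by $S_\alpha$.

From now on, *site* $j$ means the clean site $2j$. *Bond* $j$ means the disordered site $2j-1$, which joins sites $j-1$ and $j$, and $\sigma_j$ is its occupation. The subsystem contains an interval $A$ of $n/2$ sites, whose two boundaries are the *cuts*.

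Define the $n\times n$ matrix

$$
h=\sum_{j=1}^n\xi_j^{-1}d_jd_j^T,\qquad d_j=e_j-e_{j-1},\qquad e_0=\tau e_n, \tag{2}
$$

where $e_j$ are the unit vectors and $\tau=\pm1$. Call bond $j$ *active* if $V=0$ or $\sigma_{j-1}=\sigma_{j+1}$. Let $h_\sigma$ be $h$ with the off-diagonal entries of the inactive bonds deleted. Thus $h_\sigma$ is either the full ring matrix or a direct sum of restrictions $h_\Lambda=1_\Lambda h1_\Lambda$ to arcs $\Lambda$.

**Proposition 1.** *Almost surely, every limit eigenstate has a definite pattern $\sigma$. Up to on-site signs, the states with this pattern are the Slater determinants of $N_c=N-\sum_j\sigma_j$ eigenvectors of $h_\sigma$, with $\tau$ fixed by $\sigma$ and $N_c$. The only exception occurs when no bond is active: the two alternating product states may then mix.*

*Proof.* The numbers $\sum_j\xi_j\sigma_j$ are almost surely distinct. To second order, restoring $\sigma$ requires two hops involving the same bond. Degenerate perturbation theory [13] therefore gives the effective Hamiltonian

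$$
\begin{aligned}
&W\sum_j\xi_j\sigma_j+V\sum_j(\sigma_j+\sigma_{j+1})\hat n_j\\
&-\frac{J^2}{W}\sum_j\frac1{\xi_j}\Big[\hat n_{j-1}+\hat n_j-2\sigma_j+(-1)^{\sigma_j}(\hat b_{j-1}^\dagger\hat b_j+\text{h.c.})\Big]+O(W^{-2}).
\end{aligned} \tag{3}
$$

The limit eigenstates diagonalize the $1/W$ term projected onto the eigenspaces of the $V$ term. This projection deletes exactly the hops across inactive bonds. A Jordan–Wigner transformation and on-site sign changes turn the remainder into the free-fermion Hamiltonian of $-(J^2/W)h_\sigma$, plus a constant. Appendix A shows that its levels at fixed $N_c$ are nondegenerate, apart from the stated exception. ∎

The exceptional states have $S_\alpha\le\ln2$. For the others, start the Jordan–Wigner string at a cut, so that the bosonic and fermionic entropies agree.

Let $(E_k,\phi_k)$ be the eigenpairs of $h_\sigma$, which we call orbitals, and set

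$$
Q_{kl}=\langle\phi_k|1_A|\phi_l\rangle,\qquad p_k=Q_{kk},\qquad s(x)=-x\ln x-(1-x)\ln(1-x).
$$

A determinant with occupied set $\mathcal I$ has entropy $\operatorname{Tr}s(Q_{\mathcal I})$, where $Q_{\mathcal I}$ is the principal submatrix [14]. We use $Q^2=Q$, the concavity of $s$, and $4\ln2\,x(1-x)\le s(x)\le2\sqrt{x(1-x)}$. These give

$$
4\ln2\sum_{k\in\mathcal I,\;l\notin\mathcal I}Q_{kl}^2\;\le\;S_\alpha\;\le\;\sum_ks(p_k). \tag{4}
$$

## III. Eigenstate properties at strong disorder

The *clean band* consists of the limit eigenstates with $\sigma=0$. These are the zero-energy states identified as volume-law in Ref. [1].

**Theorem 2.** *Let $\delta\le N/L\le1-\delta$. There are constants $c,C,L_0$, depending only on $\delta>0$, such that the following hold for $L\ge L_0$.*

*(a) For every $V$,*

$$
c\ln L\le\mathbb E\max_\alpha S_\alpha\le C\ln L .
$$

*(b) If $N/L\le\frac12-\delta$, the same bounds hold with the maximum replaced by the mean over the clean band.*

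*(c) If $V\ne0$, the mean of $S_\alpha$ over all eigenstates is almost surely at most $C$. If $V=0$, its expectation is at least $c\ln L$.*

By dominated convergence, the disorder-averaged bounds also hold for all finite $W$ above a threshold depending on $L$, $J$ and $V$.

### A. Localization of the orbitals

Let $\Lambda$ be the ring or an arc, and extend orbitals by zero outside $\Lambda$. With $u_j=(\phi_j-\phi_{j-1})/\xi_j$, the eigenvalue equation reads

$$
\phi_j=\phi_{j-1}+\xi_ju_j,\qquad u_{j+1}=u_j-E\phi_j\qquad(j\in\Lambda). \tag{5}
$$

The sign $\tau$ can be moved to any bond by on-site sign changes.

We assign a *scale* $\ell_k$ to each orbital. It equals 1 if $|E_k|\ge16$. Otherwise it is the power of four satisfying $16\le|E_k|\ell_k^{3/2}<128$, capped at the smallest power of four $\ell_*\ge n$.

For an interval $K$ of at most $\ell$ sites, put

$$
\beta_K=1+\ell^{-1/2}\max_{K'\subset K}\Big|\sum_{j\in K'}\xi_j\Big|,
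$$

where $K'$ runs over subintervals. Hoeffding's maximal inequality gives $\mathbb E e^{c\beta_K^2}\le C$, uniformly in $\ell$. An interval of exactly $\ell$ sites is a *block*.

The Appendix proves two estimates, uniformly in $\Lambda$ and in the scale $\ell$.

**Lemma 3.** *For an interval $K\subset\Lambda$ of at most $\ell$ sites,*

$$
\sum_{k:\,\ell_k\ge\ell}\|1_K\phi_k\|^2\le C\beta_K^2 .
$$

**Proposition 4.** *Let $\ell<\ell_*$. If blocks $K,K'\subset\Lambda$ are separated within $\Lambda$ by at least $r\ell$ sites, then*

$$
\mathbb E\sum_{k:\,\ell_k=\ell}\|1_K\phi_k\|\,\|1_{K'}\phi_k\|\le Ce^{-cr}.
$$

*For $r=0$ the blocks may overlap.*

The prefactor in Proposition 4 does not grow with $\ell$. This is what yields a single power of $\ln L$.

### B. Lower bound on the entanglement entropy

Suppose all bonds are active. Averaging Eq. (4) over the occupied sets gives

$$
\overline S\ge4\ln2\,\frac{N_c(n-N_c)}{n(n-1)}\,\mathcal N,\qquad \mathcal N=\sum_{k\ne l}Q_{kl}^2. \tag{6}
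$$

We show that $\mathbb E\mathcal N\ge c\ln n$.

A commutator $Z=[h,Y]$ has zero diagonal in the orbital basis. Hence, for real symmetric $X$ and real $Y$, Cauchy–Schwarz gives

$$
\sum_{k\ne l}X_{kl}^2\ge\frac{(\operatorname{Tr}XZ)^2}{\|Z\|_{\rm HS}^2}. \tag{7}
$$

This is in the spirit of the Bogoliubov inequality [15]. We build $Y$ from deformed random walks, similar to the trial modes of Ref. [9].

Label the sites so that one cut is bond 0, with $A$ to its left, and move $\tau$ to the other cut. For each scale $4\le\ell\le n/8$, define

$$
t_j^0=(1-|j|/\ell)_+,\qquad t_j^\pm=t^0_{j\mp2\ell},\qquad \chi^\nu=\sum_j\xi_jt_j^\nu\quad(\nu=0,\pm).
$$

Set

$$
u^f=\frac{t^-}{\chi^-}-\frac{t^+}{\chi^+},\qquad u^g=t^0-\frac{\chi^0}{\chi^-}t^-,\qquad f_j=\sum_{i\le j}\xi_iu_i^f,\qquad g_j=\sum_{i\le j}\xi_iu_i^g .
$$

Both $f$ and $g$ are supported in $|j|\le3\ell$. Moreover $(hf)_j=u_j^f-u_{j+1}^f$, and likewise for $g$.

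Let $Z_\ell=[h,fg^T-gf^T]$. Summation by parts gives

$$
\operatorname{Tr}(1_AZ_\ell)=2\sum_{j\le-1}\big[g_j(hf)_j-f_j(hg)_j\big]=2\big(f_{-1}u_0^g-g_{-1}u_0^f\big)=2 .
$$

Call $\ell$ *good* if $|\chi^\pm|\ge c\sqrt\ell$ and all partial sums of the three $\chi^\nu$ are at most $C\sqrt\ell$ in modulus. For suitable constants, the Paley–Zygmund and Kolmogorov inequalities bound the probability of this event below, uniformly in $\ell$. At a good scale, pointwise,

$$
|f|\le C,\qquad |hf|\le C\ell^{-3/2},\qquad |g|\le C\sqrt\ell,\qquad |hg|\le C/\ell .
$$

Thus $Z_\ell$ has entries at most $C/\ell$ and is supported in a square of side $7\ell$. For good scales $\ell\le\ell'$, it follows that $|\operatorname{Tr}Z_\ell Z_{\ell'}|\le C\ell/\ell'$.

If there are $m$ good scales, the sum $Z$ of their $Z_\ell$ has $\operatorname{Tr}(1_AZ)=2m$ and $\|Z\|_{\rm HS}^2\le Cm$. Equation (7) gives $\mathcal N\ge cm$, and $\mathbb Em\ge c\ln n$.

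This proves the lower bound in (b). All bonds are active for the empty, alternating and full patterns $\sigma$. At each filling, one of these keeps $N_c/n$ away from 0 and 1, which proves the lower bound in (a).

For $V=0$, Eq. (6) applies to every pattern. The fraction in it averages to $N(L-N)/[L(L-1)]$, which proves the second assertion of (c).

### C. Upper bound on the entanglement entropy

**The ring.** Put $\Sigma=\sum_ks(p_k)$. For each $\ell<\ell_*$, cover the ring by blocks with multiplicity at most two. For an orbital of scale $\ell$,

$$
s(p_k)\le2\sum_{K\cap A\ne\emptyset,\;K'\not\subset A}\|1_K\phi_k\|\,\|1_{K'}\phi_k\| .
$$

Only $O(r+1)$ of these pairs have separation in $[r\ell,(r+1)\ell)$. By Proposition 4, each scale contributes at most $C$ in expectation. By Lemma 3, the expected number of orbitals of scale $\ell_*$ is also bounded. Therefore, for both signs $\tau$,

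$$
\mathbb E\Sigma\le C\ln n. \tag{8}
$$

**The arcs.** The maximum over eigenstates requires a simultaneous bound for all arcs. An arc contributes to Eq. (4) only if a cut passes through it.

Fix one cut. For an arc $\Lambda$ through it, let $P$ be the shorter of the two parts, and put $q_k=\|1_P\phi_k\|^2$. Since $s$ is subadditive and symmetric, an arc through both cuts contributes at most two sums of the form $\sum_ks(q_k)$. It thus suffices to prove

$$
\mathbb E\max_\Lambda\sum_ks(q_k)\le C\ln n. \tag{9}
$$

Let $R=C_1\ln n$ with $C_1$ large. With probability at least $1-C/n$, the following statements hold.

1. Every $|\xi_j|\ge n^{-2}$.
2. Every eigenvalue of the ring with $\tau=1$ and $|E|\ge n^{-2}$ is at distance at least $n^{-13}$ from the others.
3. Every orbital of every arc satisfies $|\phi_k(x)\phi_k(y)|\le n^{-30}$ whenever $|x-y|\ge R\ell_k$.

Statement 2 is proved in Appendix B. Statement 3 follows from Proposition 4, Markov's inequality and a union bound. The complementary event contributes $O(1)$ to Eq. (9), since the sum is at most $n\ln2$.

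Call an orbital *shared* if $q_k(1-q_k)\ge n^{-2}$. The other orbitals contribute at most 2 in total. A shared orbital has amplitude at least $n^{-3/2}$ somewhere on each side of the cut. By statement 3, these two sites lie within $R\ell_k$ of the cut, and $|\phi_k|\le n^{-28}$ beyond distance $2R\ell_k$.

Let $\ell_0$ be the smallest scale with $|P|\le3R\ell_0$. We split the shared orbitals at this scale.

*Scales below $\ell_0$.* These orbitals are at most $n^{-28}$ at both ends of $\Lambda$, and have $|E_k|\ge16n^{-3/2}$. By statement 1, they solve the ring equation up to an error of norm $2n^{-26}$. By statement 2, each lies within $Cn^{-13}$ of a ring orbital, and orthogonality makes these ring orbitals distinct. The weight of that ring orbital in $A$ differs from $q_k$ or $1-q_k$ by at most $Cn^{-13}$. Their total contribution is therefore at most $\Sigma+C$.

*Scales at least $\ell_0$.* At each scale, tile the ring by blocks, starting at the cut and going in either direction. For large $C$, the supremum over $m\ge0$ of

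$$
\sum_{\text{first }m\text{ blocks}}\beta_K^2-Cm
$$

has an exponential tail. Let $\Theta$ be one plus the largest such supremum over both directions and all $O(\ln n)$ scales. Then $\mathbb E\Theta\le C\ln\ln n$. If $U$ is the part of $\Lambda$ within distance $x$ of the cut, Lemma 3 gives

$$
\sum_{k:\,\ell_k\ge\ell}\|1_U\phi_k\|^2\le C(x/\ell+\Theta).
$$

Taking $x=2R\ell$ shows that each scale has at most $C(R+\Theta)$ shared orbitals. Taking $x=|P|$ gives

$$
\sum_{k:\,\ell_k\ge4^i\ell_0}q_k\le C(R4^{-i}+\Theta).
$$

Put $i_0=\lceil\ln\ln n\rceil$. For an orbital of scale $4^i\ell_0$, apply $s(q)\le(\lambda+1)q+e^{-\lambda}$ with $\lambda=\min(i,i_0)$. The total contribution is at most

$$
C\sum_{i=0}^{i_0}(R4^{-i}+\Theta)+C(R+\Theta)\sum_{0\le i\le C\ln n}e^{-\min(i,i_0)}\le C(R+i_0\Theta).
$$

Both bounds are independent of $\Lambda$ and have expectation $O(\ln n)$. This proves Eq. (9), and hence the upper bounds in (a) and (b).

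### D. Area-law background

Let $V\ne0$. The entropy is at most $\ln2$ times one plus the total length of the pieces of $h_\sigma$ that contain a cut. If such a piece has at least $m$ sites, then $\sigma$ is 2-periodic on $m$ consecutive bonds near that cut. There are at most $Cm$ choices of position and pattern.

A uniformly chosen limit eigenstate has the same distribution of $\sigma$ as a uniformly chosen $N$-particle configuration. When the first $\delta L/2$ occupations of such a configuration are revealed successively, each prescribed value has conditional probability at most $1-\delta/2$. A prescribed pattern of length $m$ therefore has probability at most $Ce^{-cm}$.

The mean length of the pieces is thus bounded. This completes the proof of Theorem 2. ∎

## IV. Diagonal ensemble average of CDW states

Take $N=L/4$, with particles initially on every fourth site of the original lattice. As in Ref. [1], they occupy disordered sites in $|\Psi_1\rangle$ and clean sites in $|\Psi_2\rangle$. If $N_{\rm occ}$ counts the particles on the initially occupied sites, the order parameter is

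$$
O=\frac1N\Big[N_{\rm occ}-\frac13(N-N_{\rm occ})\Big].
$$

Let $O^{(1)}$ and $O^{(2)}$ be the $W\to\infty$ limits of its infinite-time averages.

**Theorem 5.** *For every $V$, almost surely,*

$$
O^{(1)}=1,\qquad O^{(2)}=\frac13+\frac2{3n}\sum_k\gamma_k^2,\qquad \gamma_k=\sum_j(-1)^j\phi_k(j)^2,
$$

*where $\phi_k$ are the ring orbitals. For all large $L$, $\frac13\le\mathbb EO^{(2)}\le1-c$.*

*Proof.* The state $|\Psi_1\rangle$ is the only $N$-particle state with its pattern $\sigma$, so it is a limit eigenstate.

The state $|\Psi_2\rangle$ lies in the nondegenerate clean band. Orbital $k$ has weight $(1-\gamma_k)/2$ on the initially occupied sites, and this is also its initial occupation. Since $\sum_k\gamma_k=0$, the long-time value of $N_{\rm occ}$ is $(n+\sum_k\gamma_k^2)/4$. This gives the formula.

For the upper bound, apply Eq. (7) with $X=\operatorname{diag}((-1)^j)$. Take $Y$ to be a signed sum of $e_je_{j-1}^T-e_{j-1}e_j^T$ over those multiples $j$ of four for which $|\xi_{j-1}|,|\xi_j|,|\xi_{j+1}|\ge\frac12$.

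With suitable signs, each term contributes $4/|\xi_j|\ge4$ to $\operatorname{Tr}X[h,Y]$. The individual commutators have bounded entries and disjoint supports. Hence $n-\sum_k\gamma_k^2$ is at least a constant times the number of terms, whose expectation is of order $n$. ∎

## V. Conclusions

At infinite disorder, the most entangled eigenstates of the partially disordered interacting ring have an entropy of order $\ln L$. The estimate of $\ln2$ per clean-site particle therefore fails for large systems in this limit. This does not conflict with the data of Ref. [1], which involve at most ten clean sites.

The coexistence of two kinds of eigenstates does survive. The interaction creates the area-law background, because occupied disordered sites detune their clean neighbors and break the ring into arcs. The dependence on the initial CDW also persists at all large sizes.

We have not treated the opposite order of limits, and we give no explicit threshold for $W$. At fixed $W$, interaction terms of order $J^2V/W^2$ might delocalize a sufficiently long chain, as discussed for other critical energies in Ref. [10]. A volume law arising in that way would have a coefficient or an onset length that depends on $W$.

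## Appendix

### A. Nondegeneracy of the effective levels

We must exclude $\sum_kc_kE_k=0$ for nonzero $c\in\{0,\pm1\}^n$ with $\sum_kc_k=0$. The product of these expressions is symmetric in the eigenvalues, so it is a polynomial in the couplings $g_j=1/\xi_j$. It suffices to show that this polynomial is nonzero somewhere. Take $g_1\gg g_2\gg\dots\gg g_n>0$.

If all bonds are active, $d_1,\dots,d_{n-1}$ are linearly independent. The eigenvalues then have orders $g_1,\dots,g_{n-1}$ and $O(g_n)$. Each signed sum is dominated by its largest term.

If both types of bond occur, relabel so that bond 1 is active and bond 2 is inactive. The eigenvalues are asymptotic to $2g_1,\ g_2,\ g_2/2,\ g_3,\dots,g_{n-1}$, and again no signed sum vanishes.

If no bond is active, $h_\sigma$ is diagonal with entries $g_j+g_{j+1}$. Almost surely, a relation requires $c_{j-1}+c_j=0$ for all $j$. This is the exception in Proposition 1.

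### B. Local counting and spectral averaging

**Proof of Lemma 3.** The case $\ell=1$ is completeness of the orbitals. Otherwise, let $h^K$ consist of the terms $j\in K$ in Eq. (2), with the site to the left of $K$ deleted.

We have $h^K=D^T\operatorname{diag}(\xi_j^{-1})D$, where $D$ is the invertible difference matrix. So $h^K$ has as many negative eigenvalues as there are negative $\xi_j$ in $K$. Its inverse has entries $\sum_{j\in K,\,j\le\min(x,y)}\xi_j$, which gives

$$
\operatorname{Tr}(h^K)^{-2}\le\ell^3\beta_K^2. \tag{10}
$$

Let $h'$ act on $\Lambda\setminus K$ and contain only the bonds that do not touch $K$. Then $h_\Lambda-h^K\oplus h'$ has rank at most three. With $\eta=128\ell^{-3/2}$, the two resolvents at $i\eta$ differ by a matrix of rank at most three and norm at most $2/\eta$. Hence

$$
\sum_{|E_k|\le\eta}\|1_K\phi_k\|^2\le2\eta\operatorname{Im}\operatorname{Tr}1_K(h_\Lambda-i\eta)^{-1}\le2\eta^2\operatorname{Tr}(h^K)^{-2}+12 .
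$$

Equation (10) finishes the proof. ∎

The next lemma adapts Wegner's integration by parts [16].

**Lemma 6.** *Let $F(E)\ge0$ be a bounded, integrable random function.*

*(i) If $F$ is independent of $\xi_j$, then*

$$
\mathbb E\sum_kF(E_k)u_k(j)^2\le\tfrac12\int\mathbb EF\,dE .
$$

*(ii) Let $K\subset\Lambda$ be a block. If $F$ is independent of $(\xi_j)_{j\in K}$ and supported in $|E|\le128\ell^{-3/2}$, then*

$$
\mathbb E\sum_kF(E_k)D_k(K)\le C\ell^{3/2}\int\mathbb EF\,dE,\qquad D_k(K)=\ell\sum_{j\in K}(1-\xi_j^2)u_k(j)^2 .
$$

*Proof.* In (i), put $K=\{j\}$. Condition on $F$ and on the disorder outside $K$, and define

$$
\nu(E)=\#\{k:E_k<E\}-\#\{j\in K:\xi_j<0\},\qquad \Phi=\int F\nu\,dE .
$$

For $\xi_j\ne0$ we have $\partial E_k/\partial\xi_j=-u_k(j)^2$. When $\xi_j$ increases through zero, one eigenvalue passes from $-\infty$ to $+\infty$. The others have equal one-sided limits, namely the eigenvalues of the compression to $d_j^\perp$. The second term in $\nu$ cancels this jump. So $\Phi$ is absolutely continuous in each $\xi_j$, with

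$$
\partial_j\Phi=\sum_kF(E_k)u_k(j)^2 .
$$

By monotonicity in the coupling $1/\xi_j$, $\nu$ increases by at most one between $\xi_j=-1$ and $\xi_j=1$. This proves (i).

For (ii), integration by parts gives

$$
\sum_{j\in K}\mathbb E\big[(1-\xi_j^2)\partial_j\Phi\big]=2\,\mathbb E\Big[\Phi\sum_{j\in K}\xi_j\Big].
$$

By the rank-three comparison, the count of negative eigenvalues of $h^K$, and Eq. (10), $\nu(E)$ differs from the counting function of $h'$ by at most $C\beta_K^2$. The latter is independent of the disorder in $K$ and drops out of the expectation. Cauchy–Schwarz bounds the remainder by $C\sqrt\ell\int F\,dE$. ∎

**Level spacing.** We follow Ref. [17]. Let $\mathcal J$ be an interval on which $|E|\ge n^{-2}/2$, containing $N_{\mathcal J}$ eigenvalues.

Equation (5) gives $\sum_ju_k(j)^2\ge E_k^2/4$. Thus

$$
N_{\mathcal J}\le16n^4\sum_{j,k}u_k(j)^21_{\mathcal J}(E_k),
$$

and Lemma 6(i) yields $\mathbb EN_{\mathcal J}\le8n^5|\mathcal J|$. Resampling $\xi_j$ changes $N_{\mathcal J}$ by at most one. Applying the lemma again, with the resampled count included in $F$, gives

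$$
\mathbb E[N_{\mathcal J}(N_{\mathcal J}-1)]\le(8n^5|\mathcal J|)^2 .
$$

Under statement 1 of Sec. III C, $\|h\|\le4n^2$. Covering the relevant energies by $O(n^{15})$ overlapping intervals of length $2n^{-13}$ proves statement 2, with failure probability $O(1/n)$.

### C. Transfer matrices

Let $\ell\ge4$ and $E=a\ell^{-3/2}$, with $16\le|a|\le128$. In terms of $v_j=(\phi_j,y_j)^T$, where $y_j=\sqrt\ell\,u_{j+1}$, Eq. (5) becomes

$$
v_j=U(-a/\ell)^T\,U(\xi_j/\sqrt\ell)\,v_{j-1},\qquad U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
$$

Number the sites of a block $K$ from 1 to $\ell$, and write $\beta=\beta_K$. Put $B_j=\ell^{-1/2}\sum_{i=1}^j\xi_i$ and $\tilde v_j=U(-B_j)v_j$. Then

$$
\tilde v_j=\Big[1-\frac a\ell\mathcal R(B_j)\Big]\tilde v_{j-1},\qquad \mathcal R(B)=\begin{pmatrix}-B&-B^2\\1&B\end{pmatrix}. \tag{11}
$$

In the norm $|(x,y)|_\beta=(x^2+\beta^2y^2)^{1/2}$, we have $\|\mathcal R(B_j)\|\le2\beta$. Consequently, all transfer matrices within $K$, and their inverses, have Euclidean norm at most $e^{C\beta}$.

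**Lemma 7.** *Put $m_k(K)=\ell\max_{0\le j\le\ell}|v_j|^2$ for an orbital with energy in the above range. Then $m_k(K)\le\kappa_KD_k(K)$, where $\kappa_K$ depends only on the disorder in $K$ and $\mathbb E\kappa_K^{1/16}\le C$.*

*Proof.* Let $d=1+\lfloor\ell/(1000\beta)\rfloor\le\ell/2$. Consider the solution with $v_i=(1,0)^T$. Equation (11) and the identity $\phi_j=(1,B_j)\tilde v_{j-1}$ give

$$
|\phi_j-1|\le\sqrt2\,(e^{0.256}-1)<\tfrac12\qquad(i<j\le i+d).
$$

Therefore $|y_{i+d}|\ge|a|d/(2\ell)\ge c/\beta$. This bounds below the $(2,1)$ entry of the transfer matrix from $i$ to $i+d$. For every solution, it follows that

$$
y_i^2+y_{i+d}^2\ge e^{-C\beta}\max_j|v_j|^2 .
$$

With $\omega_j=1-\xi_j^2$, the arithmetic–geometric mean inequality now gives

$$
2D_k(K)\ge\sum_{j=1}^{\ell-d}\omega_j\omega_{j+d}\,(y_{j-1}^2+y_{j+d-1}^2)\ge\tfrac12e^{-C\beta}m_k(K)\prod_{j=1}^\ell\omega_j^{4/\ell}.
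$$

Take $\kappa_K=4e^{C\beta}\prod_j\omega_j^{-4/\ell}$. Its moment bound follows from Cauchy–Schwarz and $\mathbb E\prod_j\omega_j^{-1/(2\ell)}\le\mathbb E\omega_1^{-1/2}=\pi/2$. ∎

**Lemma 8.** *There is $\vartheta\in(0,\frac12)$ such that the transfer matrix $T$ across $m$ sites satisfies*

$$
\mathbb E|T^{\pm1}v|^{-\vartheta}\le Ce^{-cm/\ell},
$$

*uniformly in $\ell$, $a$ and the unit vector $v$.*

*Proof.* We use the following form of Furstenberg's theorem [18]. Let $T_i$ be i.i.d., with $\mathbb E\ln\|T_1\|<\infty$ and with support generating $\mathrm{SL}(2,\mathbb R)$. Then $r^{-1}\mathbb E\ln|T_r\cdots T_1v|$ converges to a positive constant, uniformly in unit $v$.

Let $T_i$ be the transfer matrices of successive blocks. Adjoin the value $\ell=\infty$, for which $B$ is Brownian motion with variance $1/3$ on $[0,1]$ and Eq. (11) becomes $\dot{\tilde v}=-a\mathcal R(B_t)\tilde v$. By Donsker's theorem and convergence of the Euler scheme, the law of $T_1$ depends weakly continuously on $(\ell,a)$ in the resulting compact parameter set. All moments of $\|T_1\|$ are uniformly bounded.

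For finite $\ell$, varying $\xi_1$ and $\xi_2$ separately produces two unipotent one-parameter subgroups with different fixed lines. These generate $\mathrm{SL}(2,\mathbb R)$. For $\ell=\infty$, paths that are nearly constant away from the endpoints show that the support contains every $U(t')U(-a)^TU(t)$. These also generate the group.

Hence each parameter has a neighborhood, and an integer $r$, for which $x=\ln|T_r\cdots T_1v|$ has $\mathbb Ex\ge1$ for all unit $v$. The inequality

$$
e^{-\vartheta x}\le1-\vartheta x+\vartheta^2x^2e^{\vartheta|x|}
$$

gives $\mathbb Ee^{-\vartheta x}\le1-\vartheta/2$ for all sufficiently small $\vartheta$. Choose a finite cover of the parameter set and iterate using independence. Leftover sites cost a constant factor. The same argument applies to the inverses. ∎

### D. Proof of Proposition 4

Let $\mathcal Q$ denote the sum in the proposition. Lemma 3 gives

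$$
\mathcal Q\le C\beta_K\beta_{K'}, \tag{12}
$$

which settles bounded $r$. For the remaining cases we use fractional moments [19].

**Scales $\ell\ge4$.** We first construct a function $G(E)\in[0,\infty]$, independent of the disorder in $K$, such that

$$
m_k(K')\le G(E_k)^2\,m_k(K),\qquad \mathbb EG(E)^\vartheta\le Ce^{-cr}. \tag{13}
$$

On an arc, suppose $K'$ is to the right of $K$. Every orbital is proportional there to the solution $v^R$ obeying the right boundary condition. Take

$$
G=\frac{\max_{K'}|v^R|}{|v^R_{\max K}|},
$$

where the maximum over $K'$ includes the index preceding it. Condition on the disorder in and beyond $K'$. The numerator is at most $e^{C\beta_{K'}}$ times the norm at that preceding index. Lemma 8, applied across the gap, gives Eq. (13). The other ordering is analogous.

On the ring, let $v_p,\dots,v_q$ be the vectors connected by the transfer matrices outside $K$. Choose independent uniform unit vectors $w,w'$. Let $v^L$ and $v^R$ be the solutions with $v^L_p=w$ and $v^R_q=w'$. Expand $v$ in these two solutions, and evaluate their conserved Wronskians at $p$ and $q$. The first inequality in Eq. (13) then holds with

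$$
G=\frac{\max_{K'}|v^R|}{|v^R_p\wedge w|}+\frac{\max_{K'}|v^L|}{|v^L_q\wedge w'|}.
$$

Since $\mathbb E_w|z\wedge w|^{-\vartheta}\le C|z|^{-\vartheta}$, the preceding argument bounds the moment of both terms.

For an orbital with $m_k(K')\le m_k(K)$, Lemma 7 and Eq. (13) give

$$
\|1_K\phi_k\|\,\|1_{K'}\phi_k\|\le\sqrt{m_k(K)m_k(K')}\le\kappa_KD_k(K)\min\{1,G(E_k)\}^\vartheta .
$$

For the remaining orbitals, exchange $K$ and $K'$. The energy window has length $O(\ell^{-3/2})$, so Lemma 6(ii) yields

$$
\mathcal Q\le\kappa\widetilde{\mathcal Q},\qquad \kappa=\kappa_K+\kappa_{K'},\qquad \mathbb E\widetilde{\mathcal Q}\le Ce^{-cr}.
$$

Interpolating with Eq. (12) and applying Hölder's inequality gives

$$
\mathbb E\mathcal Q\le C\big(\mathbb E\widetilde{\mathcal Q}\big)^{1/33}\big(\mathbb E[\kappa^{1/32}\beta_K\beta_{K'}]\big)^{32/33}\le Ce^{-cr/33}.
$$

**Scale $\ell=1$.** Equation (5) implies

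$$
u_{i+1}+u_{i-1}=(2-E\xi_i)u_i .
$$

At a boundary bond of an arc, the missing neighbor is replaced by $u_i$. For a solution fixed by data on the right, $u_{i-1}/u_i=z_i-E\xi_i$, where $z_i$ depends only on bonds to the right of $i$. For $|E|\ge16$,

$$
\mathbb E_{\xi_i}|z_i-E\xi_i|^{-1/2}\le2|E|^{-1/2}\le\tfrac12 .
$$

Successive integration gives $\mathbb E|u_y/u_j|^{1/2}\le2^{-(y-j)}$ for $y>j$. This ratio is independent of $\xi_j$, and the same estimates hold from the left.

On the ring, $|u_{j+n}|=|u_j|$. Expanding $u$ in the two solutions that vanish at $j+n$ and at $j$ bounds $|u_y/u_j|$ by a sum of two such ratios.

Split the orbitals according to which of $|u_j|$ and $|u_y|$ is larger, as above. Lemma 6(i) then gives

$$
\mathbb E\sum_{|E_k|\ge16}\frac{|u_k(j)u_k(y)|}{E_k^2}\le C\,2^{-\operatorname{dist}(j,y)}\int_{|E|\ge16}\frac{dE}{E^2}.
$$

Finally, $|\phi_x|\le(|u_x|+|u_{x+1}|)/|E|$, which completes the proof. ∎
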